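\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\stQ}{\overline{\mathsf{QCoh}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\title[Stable equivalences of schemes]{Stable equivalences of noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

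\keywords{Stable category, Auslander-Reiten conjecture, reconstruction,
quasi-coherent sheaf, Grothendieck category}

\subjclass[2020]{14F06, 16D90, 18E10, 18G65}

\begin{abstract}
Let $X$ be a noetherian scheme without closed associated points, and let
$\stQ(X)$ be the category of quasi-coherent sheaves modulo injectives.
If $\sB$ is a locally noetherian Grothendieck category whose stable
category is equivalent to $\stQ(X)$, then
\[
  \sB \simeq \QCoh(X) \times \sS
\]
with $\sS$ semisimple.  For an arbitrary noetherian scheme, the stable
category determines the scheme up to isolated and embedded closed points.
It also determines the number of non-injective simple sheaves, so the
analogue for schemes of the Auslander-Reiten conjecture on stable
equivalences is true.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By Gabriel's theorem \cite{Gabriel}, a noetherian scheme $X$ is determined
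by its category $\QCoh(X)$ of quasi-coherent sheaves.  We prove that very
little is lost on passing to the stable category $\stQ(X)$, in which the
morphisms factoring through injective sheaves are set to zero.

Let $\cT \subseteq \cO_X$ be the largest subsheaf of finite length, and
let $X^{\circ}$ be the closed subscheme which it defines.  Thus
$X^{\circ} = X$ precisely when $X$ has no closed associated points, for
instance when $X$ is a variety of positive dimension.  Theorem
\ref{thm:schemes} says that for all noetherian schemes,
\[
  \stQ(X) \simeq \stQ(Y) \quad \Longrightarrow \quad
  X^{\circ} \cong Y^{\circ},
\]
and that the non-injective simple sheaves on $X$ and $Y$ are then in
bijection.  If $X^{\circ} = X$, then $Y$ is the disjoint union of a copy
of $X$ and some spectra of fields.  On coherent sheaves, the equivalence
is then given by an isomorphism of schemes and a line bundle.  We assume
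only an equivalence of categories, with no compatibility with exact
sequences, cosyzygies or tensor products.

The problem of what a stable equivalence preserves comes from
representation theory.  Auslander and Reiten conjectured that stably
equivalent Artin algebras have the same number of non-projective simple
modules \cite[conj.\ (5), p.\ 409]{ARS}; by duality, one may equally use
injectives throughout.  Mart\'{\i}nez-Villa reduced the conjecture to
self-injective algebras \cite{MV90}.  Beyond the artinian case, the
closest result we know is due to Dugas and Mart\'{\i}nez-Villa
\cite{DMV}.  They consider finitely generated graded modules over locally
finite graded algebras, modulo projectives.  They prove that a stable
equivalence commuting with the degree shift is a graded Morita equivalence
if one of the algebras has zero socle.

Our general result, theorem \ref{thm:general}, concerns locally noetherian
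Grothendieck categories.  It needs no projective objects, no grading, and
no finiteness of $\Hom$ groups.  Besides schemes, it applies to
noncommutative noetherian domains and to representations of group
schemes; see corollary \ref{cor:examples}.

We do not settle the original conjecture for Artin algebras.  What we
prove is its transposition to schemes, which we have not seen stated
elsewhere.  Isolated points cannot be reconstructed, since
$\mathbb{F}_p[t]/(t^2)$ and $\mathbb{Z}/p^2$ both have the category of
$\mathbb{F}_p$-vector spaces as their stable category.  We recover the
positions of the embedded closed points, but do not know if the scheme
structure there is determined.

The main step is proposition \ref{pro:kernels}.  It recognizes inside the
stable category the objects which receive no non-zero morphisms from
injectives: they are the objects into which every morphism has a kernel.
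Monomorphisms and kernels in stable module categories have been studied
before, mainly over hereditary rings; see \cite{MZ}.

\section{Kernels and reduced objects}

Throughout, $\sA$ and $\sB$ are locally noetherian Grothendieck
categories.  They have injective envelopes, and direct sums and directed
unions of injectives are injective \cite[ch.\ II and IV]{Gabriel}.

We write $f \equiv g$ if $f-g$ factors through an injective object.  The
stable category $\overline{\sA}$ has the same objects as $\sA$, and its
morphisms are the classes modulo $\equiv$.  Its zero objects are the
injectives.  Categorical terms refer to $\sA$ unless we specify
$\overline{\sA}$ or use the word ``stable''.

An object is \emph{injective-free} if it has no non-zero injective
subobject.  By Zorn's lemma, every object is the direct sum of an
injective and an injective-free object, and so is stably isomorphic to an
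injective-free one.  An object $N$ is \emph{reduced} if $\Hom(I,N) = 0$
for all injective $I$.  For morphisms into a reduced object, $\equiv$ is
equality.

\begin{Lemma}
\label{lem:basic}
Let $N$ be an object of $\sA$, assumed injective-free in {\rm (ii)--(iv)}.
\begin{enumerate}
\item[(i)] If $L \subseteq M$ and $f : L \to N$ satisfies $f \equiv 0$,
then $f$ has an extension $g : M \to N$ with $g \equiv 0$.
\item[(ii)] If $f : L \to N$ is a monomorphism and $f \equiv 0$, then
$L = 0$.
\item[(iii)] If $\alpha : N \to N$ satisfies $\alpha \equiv 0$, then
$\id - \alpha$ is invertible.
\item[(iv)] A stable monomorphism $N \to M$ is a monomorphism in $\sA$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Factor $f$ as $L \to I \to N$ with $I$ injective, and extend the first
morphism to $M$.

(ii) By (i), $f$ extends to the injective envelope of $L$.  The extension
is a monomorphism, so the envelope is zero.

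(iii) Write $\alpha = uv$ with $v : N \to I$ and $u : I \to N$, where $I$
is injective.  By (ii), $\Ker u$ is essential in $I$.  The endomorphism
$\id - vu$ of $I$ is the identity on $\Ker u$, so it is a monomorphism
with essential image.  The image is injective, so $\id - vu$ is
invertible.  Then $\id + u(\id - vu)^{-1}v$ is inverse to $\id - uv$.

(iv) The inclusion of the kernel into $N$ is $\equiv 0$, and (ii) applies.
\end{proof}

In particular, if $f : M \to N$ has a kernel in $\overline{\sA}$, then
this kernel is represented by the inclusion of a subobject of $M$.  To see
this, choose its domain injective-free and use (iv).

Call a non-zero object $S$ of $\overline{\sA}$ a \emph{stable node} if
every non-zero morphism into $S$ in $\overline{\sA}$ is a split
epimorphism.  Such objects play a role similar to that of the nodes of an
Artin algebra \cite{MV80}, and they are preserved by stable equivalences.

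\begin{Lemma}
\label{lem:nodes}
Let $S$ be an injective-free stable node.  Then every $f : M \to S$ with
$f \not\equiv 0$ is a split epimorphism in $\sA$, and $S$ is simple.
\end{Lemma}

\begin{proof}
There is a $\sigma$ with $f\sigma \equiv \id$, and $f\sigma$ is invertible
by lemma \ref{lem:basic}(iii).  By lemma \ref{lem:basic}(ii), this applies
to the inclusion of any non-zero subobject of $S$.
\end{proof}

\begin{Proposition}
\label{pro:kernels}
Suppose that $\overline{\sA}$ has no stable nodes.  Then an injective-free
object $N$ is reduced if and only if every morphism into $N$ has a kernel
in $\overline{\sA}$.
\end{Proposition}

\begin{proof}
Let $N$ be reduced, let $f : M \to N$ be a morphism, and let
$\kappa : K \to M$ be its kernel in $\sA$.  If $fg \equiv 0$, then
$fg = 0$, so $g$ factors through $\kappa$.  Every morphism from an
injective to $M$ is killed by $f$ and so lands in $K$.  Hence
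$\kappa h \equiv 0$ implies $h \equiv 0$.  Thus $\kappa$ is a kernel in
$\overline{\sA}$.

Conversely, suppose that all morphisms into $N$ have stable kernels, but
that $N$ is not reduced.  We construct a stable node.

Let $D \neq 0$ be the sum of those subobjects of $N$ which are quotients
of injectives.  There is an epimorphism $\rho : J \to D$ with $J$
injective.  Every morphism from an injective to $N$ lands in $D$, so
$D \to N$ is a stable monomorphism.  Therefore all morphisms into $D$ have
stable kernels.

We claim that each subobject $M \subseteq D$ is a direct summand.
Represent the stable kernel of $M \to D$ by a subobject $K \subseteq M$.
The monomorphism $K \to D$ is $\equiv 0$, so $K = 0$ by lemma
\ref{lem:basic}(ii).  Hence $M \to D$ is a stable monomorphism.  The
composite
\[
  \rho^{-1}(M) \longrightarrow M \longrightarrow D
\]
factors through $J$, so its first factor is $\equiv 0$ and extends to a
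morphism $J \to M$.  This vanishes on $\Ker \rho \subseteq \rho^{-1}(M)$,
and the induced morphism $D \to M$ is the identity on $M$.  This proves
the claim.

A non-zero noetherian subobject of $D$ has a maximal subobject, which has
a complement by the claim.  So $D$ has a simple subobject $S$, and $S$ is
a direct summand.  Consequently all morphisms into $S$ have stable
kernels, and there is an epimorphism $\pi : I \to S$ with $I$ injective.
Since $N$ is injective-free, $S$ is non-zero in $\overline{\sA}$.

To prove that $S$ is a stable node, let $f : M \to S$ satisfy
$f \not\equiv 0$.  We may take $M$ injective-free.  Represent the stable
kernel of $f$ by an inclusion $\kappa : K \to M$, and let $q : M \to M/K$
be the quotient morphism.  Since $f\kappa \equiv 0$, we have $M/K \neq 0$.
Form the exact sequence
\[
  0 \to T \longrightarrow M \oplus I
  \xrightarrow{\,(f,\,-\pi)\,} S \to 0,
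\]
and let $g : T \to M$ be the first projection.  Then $fg$ factors through
$I$, so $g - \kappa g' \equiv 0$ for some $g' : T \to K$.  By lemma
\ref{lem:basic}(i), the morphism $g - \kappa g'$ extends to
$(\alpha,\beta) : M \oplus I \to M$ with $\alpha \equiv 0$.

The restriction of $(\id - \alpha, -\beta)$ to $T$ is $\kappa g'$, which
is killed by $q$.  Hence there is an $s : S \to M/K$ with
\[
  q(\id - \alpha) = sf, \qquad q\beta = s\pi.
\]
By the first equation and lemma \ref{lem:basic}(iii), $s$ is an
epimorphism.  As $S$ is simple and $M/K \neq 0$, it is an isomorphism.
Using it to identify $M/K$ with $S$, we get
\[
  q \equiv f, \qquad q\beta = \pi.
\]

Now $\beta$ restricts to a morphism $\beta' : \Ker \pi \to K$.  The
composite $\kappa\beta'$ factors through $I$, and $\kappa$ is a stable
monomorphism, so $\beta' \equiv 0$.  Extend $\beta'$ to
$\gamma : I \to K$.  Then $\beta - \kappa\gamma$ vanishes on $\Ker \pi$,
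so it equals $\sigma\pi$ for some $\sigma : S \to M$.  From
$q\sigma\pi = q\beta = \pi$ follows $q\sigma = \id$, and so
$f\sigma \equiv \id$.  Thus $S$ is a stable node, a contradiction.
\end{proof}

\section{Recovering the abelian category}

Let $\sR(\sA)$ be the full subcategory of reduced objects.  It is closed
under subobjects and direct sums, and it is also a full subcategory of
$\overline{\sA}$.  Let $\sA^{\circ} \subseteq \sA$ be the full subcategory
of quotients of reduced objects.  It is closed under subobjects, quotients
and direct sums, and it equals $\sA$ if and only if $\sA$ has a reduced
generator.

The next lemma is a form of the known fact that an abelian category can be
recovered from a generating torsion-free class; cf.\ \cite[app.\ B]{BVdB}.
We include a direct proof.

\begin{Lemma}
\label{lem:extend}
Each equivalence $\sR(\sA) \to \sR(\sB)$ extends to an equivalence
$\sA^{\circ} \to \sB^{\circ}$.
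\end{Lemma}

\begin{proof}
The subcategory $\sR(\sA)$ is closed under kernels, so its monomorphisms
are monomorphisms of $\sA$.  Thus a reduced object has the same subobjects
in $\sR(\sA)$ as in $\sA$.  The image of a morphism is the smallest
subobject through which it factors.  Hence finite direct sums, subobjects,
intersections and images can all be described within $\sR(\sA)$.

Define a category $\sP(\sA)$ whose objects are the pairs $(G,U)$ with $G$
reduced and $U \subseteq G$.  A morphism $(G,U) \to (H,V)$ is a subobject
$\Gamma \subseteq G \oplus H$ which projects onto $G$ and satisfies
$\Gamma \cap H = V$ and $U \subseteq \Gamma$.  Its composite with
$\Delta : (H,V) \to (K,W)$ is the image in $G \oplus K$ of
\[
  (\Gamma \oplus K) \cap (G \oplus \Delta)
  \subseteq G \oplus H \oplus K.
\]
The subobjects $\Gamma$ in question are exactly the inverse images of the
graphs of morphisms $G/U \to H/V$, and the composition just defined
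corresponds to composition of morphisms.  So $(G,U) \mapsto G/U$ is an
equivalence $\sP(\sA) \to \sA^{\circ}$.

The definition of $\sP(\sA)$ uses only the category $\sR(\sA)$.  The given
equivalence therefore induces $\sP(\sA) \simeq \sP(\sB)$, and is recovered
on the pairs $(G,0)$.
\end{proof}

Call an object $M$ \emph{$\sR$-injective} if, whenever $G$ is reduced and
$U \subseteq G$, every morphism $U \to M$ extends to $G$.  By lemma
\ref{lem:basic}(i), it makes no difference whether the extension is sought
in $\sA$ or in $\overline{\sA}$.  Part (i) of the following lemma is a
version of Baer's criterion.

\begin{Lemma}
\label{lem:Baer}
Suppose that $\sA$ has a reduced generator.
\begin{enumerate}
\item[(i)] Every $\sR$-injective object is injective.
\item[(ii)] Every injective-free stable node is simple and projective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $M \subseteq N$ with $M$ an $\sR$-injective object.  Choose an
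epimorphism $p : G \to N$ with $G$ reduced, and extend $p^{-1}(M) \to M$
to $G$.  The extension vanishes on $\Ker p$ and induces a retraction
$N \to M$.

(ii) Let $S$ be such a node.  It is not injective, so by (i) there is a
reduced object $U$ and a morphism $U \to S$ which is not $\equiv 0$.  By
lemma \ref{lem:nodes}, $S$ is a simple direct summand of $U$, and so is
reduced.  Hence no epimorphism onto $S$ is $\equiv 0$, and they all split
by the same lemma.
\end{proof}

\begin{Theorem}
\label{thm:general}
Let $\sA$ and $\sB$ be locally noetherian Grothendieck categories, and let
$F : \overline{\sA} \to \overline{\sB}$ be an equivalence.
\begin{enumerate}
\item[(i)] If $\overline{\sA}$ has no stable nodes, then up to natural
isomorphism $F$ restricts to an equivalence $\sR(\sA) \to \sR(\sB)$, and
this extends to an equivalence $\sA^{\circ} \to \sB^{\circ}$.
\item[(ii)] If $\sA$ has a reduced generator and no simple projective
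object, then $\sB \simeq \sA \times \sS$ with $\sS$ semisimple.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The category $\overline{\sB}$ has no stable nodes either.  On both
sides, proposition \ref{pro:kernels} characterizes the objects stably
isomorphic to reduced ones by a property which $F$ preserves and reflects.
Now use lemma \ref{lem:extend}.

(ii) By lemma \ref{lem:Baer}(ii), part (i) applies, and it gives
$\sB^{\circ} \simeq \sA^{\circ} = \sA$.  It also shows that $F$ matches
the inclusions between reduced objects, so $F$ preserves and reflects
$\sR$-injectivity.  By lemma \ref{lem:Baer}(i), the $\sR$-injective objects
of $\overline{\sA}$ are zero.  Therefore every $\sR$-injective object of
$\sB$ is injective.

For $B$ in $\sB$, let $B^{\circ}$ be its largest subobject in
$\sB^{\circ}$.  All morphisms from reduced objects to $B$ land in
$B^{\circ}$.  Let $\sS$ consist of the objects with $B^{\circ} = 0$.  They
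are $\sR$-injective, hence injective.  Since $\sS$ is closed under
subobjects, each subobject of an object of $\sS$ is a direct summand, and
so $\sS$ is closed under quotients too.  By considering images, we see
that there are no non-zero morphisms between $\sB^{\circ}$ and $\sS$ in
either direction.

Let $B$ be any object, and let $I$ be its injective envelope.  Then
$I^{\circ}$ is $\sR$-injective, hence injective, so
$I = I^{\circ} \oplus I'$ with $I'$ in $\sS$.  The subobject $B \cap I'$
of $I'$ is essential and injective, so it equals $I'$.  Thus
\[
  B = (B \cap I^{\circ}) \oplus I',
\]
which proves $\sB = \sB^{\circ} \times \sS$.  Finally, $\sS$ is locally
noetherian and all its objects are injective, so it is semisimple.
\end{proof}

\begin{Corollary}
\label{cor:examples}
The conclusion of theorem {\rm \ref{thm:general}(ii)} holds when $\sA$ is
one of the following categories.
\begin{enumerate}
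\item[(a)] The right modules over a right noetherian domain $R$ which is
not a division ring.
\item[(b)] The rational representations of an affine group scheme $G$ over
a field $k$, such that $\Hom_G(k[G],k) = 0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The image of an injective module in $R$ is a divisible right ideal
$\mathfrak{a}$.  If $0 \neq a \in \mathfrak{a}$, then $a = ba^2$ with
$b \in \mathfrak{a}$, so $1 = ba \in \mathfrak{a}$.  Then $R$ is divisible
and hence a division ring, which was excluded.  So $R$ is a reduced
generator.  A simple projective module would be a direct summand of the
indecomposable module $R$, and again $R$ would be a division ring.

(b) If $V$ is finite dimensional, then $V^* \otimes k[G]$ is a direct sum
of copies of $k[G]$, so $\Hom_G(k[G],V) = 0$.  Every injective is a direct
summand of a sum of copies of $k[G]$.  Hence the finite dimensional
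representations are reduced, and they generate.  The dual of a simple
projective representation would be both injective and reduced, which is
impossible.
\end{proof}

\section{Schemes}

Let $X$ be a noetherian scheme.  We use the following standard facts; see
\cite[ch.\ VI]{Gabriel} and \cite[sec.\ II.7 and appendix]{RD}.

The category $\QCoh(X)$ is a locally noetherian Grothendieck category.
Its noetherian objects are the coherent sheaves, and its simple objects
are the residue fields $k(x)$ at closed points.  For $y \in X$, let
$\cO_{\bar y}$ be the structure sheaf of the closure of $y$, viewed as an
integral scheme.  Its injective envelope $\cJ(y)$ is the direct image from
$\Spec \cO_{X,y}$ of the injective envelope $E_y$ of $k(y)$, and $E_y$ is
a faithful $\cO_{X,y}$-module.  Each $\cJ(y)$ is indecomposable, and every
injective is a direct sum of such sheaves.  Finally, the coherent ideals
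generate $\QCoh(X)$, because of Deligne's formula
\[
  \Gamma(X \setminus V(\cI),M) = \varinjlim \Hom(\cI^n,M).
\]

When applied to a sheaf, the word ``reduced'' keeps the meaning of section
1, relative to $\QCoh(X)$.

\begin{Lemma}
\label{lem:sheaves}
Let $X$ be a noetherian scheme.
\begin{enumerate}
\item[(i)] If $C$ is coherent and $\Hom(\cJ(y),C) \neq 0$, then $y$ is a
closed associated point of $C$.
\item[(ii)] For a closed point $x$, the sheaf $k(x)$ is reduced if and
only if $x$ is not an associated point of $X$.  It is injective if and
only if $\cO_{X,x}$ is a field, and then $x$ is isolated.
\item[(iii)] We have $\QCoh(X)^{\circ} = \QCoh(X^{\circ})$.
\item[(iv)] If $X$ has no isolated points, then $\stQ(X)$ has no stable
nodes.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $M \subseteq C$ be a non-zero image of $\cJ(y)$.  It is supported
on the closure of $y$.  If $x \neq y$ lies in this closure, then some
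$r \in \mathfrak{m}_x$ becomes a unit in $\cO_{X,y}$, and so acts
invertibly on $\cJ(y)_x = E_y$.  Hence $rM_x = M_x$, and $M_x = 0$ by
Nakayama's lemma.  So the coherent subsheaf $M$ has support $\{y\}$.

(ii) By (i), $k(x)$ fails to be reduced exactly when it is a quotient of
$E_x$.  If $x$ is not associated, then $\mathfrak{m}_x$ contains a
non-zero-divisor.  This acts surjectively on $E_x$, so there is no such
quotient.  If $x$ is associated, choose $0 \neq s \in \cO_{X,x}$ with
$\mathfrak{m}_x s = 0$.  Then $sE_x$ is non-zero and killed by
$\mathfrak{m}_x$, so $sE_x \cong k(x)$.

Since $E_x$ is faithful, $E_x = k(x)$ if and only if $\mathfrak{m}_x = 0$.
In that case $\{x\}$ is an irreducible component, so $x$ is isolated.

(iii) The ideals of $\cO_{X^{\circ}} = \cO_X/\cT$ have no closed
associated points, so they are reduced by (i).  They generate
$\QCoh(X^{\circ})$, which is therefore contained in $\QCoh(X)^{\circ}$.

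Conversely, let $G$ be reduced.  The subsheaf $\cT G$ is a sum of sheaves
of finite length supported at closed associated points of $X$.  By (ii) it
has no simple subsheaf, so $\cT G = 0$.  Hence $G$ and its quotients lie
in $\QCoh(X^{\circ})$.

(iv) Let $x$ be a closed point.  Not being isolated, it lies in the
closure of a non-closed point $y$.  The epimorphism
$\cO_{\bar y} \to k(x)$ does not split.  By (i) it does not extend to
$\cJ(y)$, so it is not $\equiv 0$.  By lemma \ref{lem:nodes}, there are no
stable nodes.
\end{proof}

\begin{Lemma}
\label{lem:blocks}
Let $X$ be a non-empty connected noetherian scheme which is not the
spectrum of a field.  Then $\stQ(X)$ is non-zero, and it is not a product
of two non-zero additive categories.
\end{Lemma}

\begin{proof}
If $\cO_{\bar y}$ had a non-zero injective subsheaf, it would equal
$\cJ(y)$.  By lemma \ref{lem:sheaves}(i) and (ii), $X$ would then be the
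spectrum of a field.  So each $\cO_{\bar y}$ is injective-free, and
$\stQ(X) \neq 0$.

Suppose that $\stQ(X) = \sC_1 \times \sC_2$.  An injective-free sheaf $N$
is stably isomorphic to $N_1 \oplus N_2$, with $N_i$ injective-free and in
$\sC_i$.  By lemma \ref{lem:basic}(iv), both $N_i$ embed in $N$.  Together
with lemma \ref{lem:basic}(ii), this shows that a subsheaf of an
injective-free sheaf in $\sC_i$ is again in $\sC_i$.  So injective-free
sheaves from different factors have no non-zero subsheaf in common.

Any two non-zero subsheaves of $\cO_{\bar y}$ intersect, so $\cO_{\bar y}$
lies in one of the factors.  If $x \neq y$ is in the closure of $y$, then
$\cO_{\bar y} \to \cO_{\bar x}$ does not extend to $\cJ(y)$, by lemma
\ref{lem:sheaves}(i).  Hence it is not $\equiv 0$, and the two sheaves lie
in the same factor.  As $X$ is connected and noetherian, all the
$\cO_{\bar y}$ lie in one factor, say $\sC_1$.

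The injective envelope of a non-zero sheaf $N$ contains some $\cJ(y)$, so
$N$ has a non-zero subsheaf in common with $\cO_{\bar y}$.  Therefore
$\sC_2 = 0$.
\end{proof}

We need the reconstruction theorem in the following form
\cite{Brandenburg}.  If $Z$ and $W$ are quasi-separated schemes, then each
equivalence $\QCoh(Z) \to \QCoh(W)$ is isomorphic to
$\varphi_*(-) \otimes \cL$, for an isomorphism $\varphi : Z \to W$ and a
line bundle $\cL$ on $W$.

\begin{Theorem}
\label{thm:schemes}
Let $X$ and $Y$ be noetherian schemes, and let $F : \stQ(X) \to \stQ(Y)$
be an equivalence of categories.
\begin{enumerate}
\item[(i)] There are an isomorphism $\varphi : X^{\circ} \to Y^{\circ}$
and a line bundle $\cL$ on $Y^{\circ}$ such that
\[
  F(M) \cong \varphi_*(M) \otimes \cL,
\]
naturally for reduced sheaves $M$.  The isomorphism $\varphi$ matches the
embedded closed points of $X$ with those of $Y$.
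\item[(ii)] The isomorphism classes of non-injective simple sheaves on $X$
and on $Y$ are in bijection.
\item[(iii)] If $X$ has no closed associated points, then $Y$ is
isomorphic to the disjoint union of $X$ and finitely many spectra of
fields, and the formula in {\rm (i)} holds for all coherent sheaves.
\end{enumerate}
\end{Theorem}

\begin{proof}
The category $\stQ(X)$ is the finite product of the $\stQ(X_i)$, where
$X_i$ runs through the connected components which are not spectra of
fields.  The same holds for $Y$.  By lemma \ref{lem:blocks}, the factors
are non-zero and indecomposable.  Such a decomposition is unique, since a
factor in one decomposition is the product of its intersections with the
factors in another.  So after renumbering, $F$ gives equivalences
$\stQ(X_i) \simeq \stQ(Y_i)$.

If $X_i$ has positive dimension, then it has no isolated points.  Lemma
\ref{lem:sheaves}(iii) and (iv) and theorem \ref{thm:general}(i) give an
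equivalence
\[
  \QCoh(X_i^{\circ}) \simeq \QCoh(Y_i^{\circ})
\]
which matches the reduced sheaves of $X_i$ and $Y_i$, and which agrees
with $F$ on them.  The scheme $X_i^{\circ}$ has the same underlying space
as $X_i$, so $Y_i^{\circ}$ is non-empty and $Y_i$ has positive dimension.
By symmetry, $X_i$ consists of a single point if and only if $Y_i$ does.

(i) Isolated points do not contribute to $X^{\circ}$ or $Y^{\circ}$, so
the reconstruction theorem applied to the above equivalences provides
$\varphi$ and $\cL$.  If $x \in X^{\circ}$ is closed, then $k(x)$ is
reduced on $X$ if and only if $k(\varphi x)$ is reduced on $Y$.  The
statement about embedded points follows by lemma \ref{lem:sheaves}(ii).

(ii) By lemma \ref{lem:sheaves}(ii), the non-injective simple sheaves on
$X$ are indexed by the closed points of $X^{\circ}$ together with those
$X_i$ which consist of a single point.  Both sets have been matched with
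their counterparts for $Y$.

(iii) Here $X^{\circ} = X$.  By (i), $Y$ has no embedded closed points,
and no $Y_i$ is a single point.  So $Y$ is the disjoint union of
$Y^{\circ} \cong X$ and spectra of fields.  All simple sheaves on $X$ are
reduced by lemma \ref{lem:sheaves}(ii).  A non-zero image of an injective
in a coherent sheaf would have a simple quotient, so all coherent sheaves
are reduced.
\end{proof}

When $X$ has no closed associated points, the second category need not be
assumed to come from a scheme.

\begin{Corollary}
Let $X$ be a noetherian scheme without closed associated points, and let
$\sB$ be a locally noetherian Grothendieck category.  Then
$\overline{\sB} \simeq \stQ(X)$ if and only if
$\sB \simeq \QCoh(X) \times \sS$ with $\sS$ semisimple.
\end{Corollary}

\begin{proof}
A semisimple factor vanishes in the stable category.  For the converse,
$\QCoh(X)$ has a reduced generator by lemma \ref{lem:sheaves}(iii).  If a
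simple sheaf $k(x)$ were projective, then $\cO_X \to k(x)$ would split and
$x$ would be associated.  So theorem \ref{thm:general}(ii) applies.
\end{proof}

\end{document}
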